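\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture*}{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\msf}{\mathsf}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pers}{\operatorname{pers}}
\newcommand{\piv}{\operatorname{piv}}
\newcommand{\Bin}{\operatorname{Bin}}

\title{Persistence forces consensus in majority dynamics on sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Run majority dynamics on $\mb G(N,p)$ from uniformly random opinions, and put $d=pN$. Benjamini, Chan, O'Donnell, Tamuz, and Tan conjectured that near-consensus is reached whenever $d\to\infty$. Goel and Sah recently proved this when $d$ is at least a fixed power of $N$.

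We prove a criterion for consensus that applies down to $d=\exp((\log N)^{1/2+o(1)})$: it suffices that a non-negligible proportion of the vertices keep their opinion for the first $O(\log N/\log d)$ days. As a consequence, if an arbitrarily small fixed proportion of the vertices is stubborn, then all other vertices reach agreement with high probability whenever $\exp(C\sqrt{\log N\log\log N})\le d\le N^{1/5}$. For the unmodified dynamics we obtain unanimity for $d\ge N^{10/\log\log N}$. We also obtain it for $d\ge\exp((\log N)^{1/2+\delta})$ unless the average vertex changes its mind $\Omega(\log\log N)$ times. We do not exclude this last alternative, and the conjecture remains open.

The proof uses neither graph enumeration nor a limiting Gaussian process. It shows that persistent vertices keep supplying ties, and that every vertex is pivotal for roughly the same number of its neighbors.
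\end{abstract}

\maketitle

\section{Introduction}

Majority dynamics is a basic model for the exchange of opinions in a network; see \cite{MT17} for a survey. Each vertex $v$ of a graph $G$ holds an opinion $x_t(v)\in\{\pm1\}$ on day $t=0,1,2,\dots$. All vertices update at once, according to
\begin{equation}\label{eq:rule}
x_{t+1}(v)=\operatorname{sgn}g_t(v),\qquad g_t(v):=h_t(v)+\tfrac12x_t(v),\qquad h_t(v):=\sum_{u\sim v}x_t(u).
\end{equation}
Thus a vertex follows the majority of its neighbors, and a tie leaves its opinion unchanged. Throughout, $G\sim\mb G(V,p)$ is the binomial random graph on a set $V$ of $N$ vertices, $d:=pN$, and $x_0$ is uniform on $\{\pm1\}^V$. The central problem in this setting is due to Benjamini, Chan, O'Donnell, Tamuz, and Tan.

\begin{conjecture*}[{\cite[Conjecture 1.5]{BCOTT16}}]
If $d\to\infty$, then with probability $1-o(1)$ all but $o(N)$ vertices agree on every sufficiently late day.
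\end{conjecture*}

Fountoulakis, Kang, and Makai \cite{FKM20} proved the conjecture for $d\gg N^{1/2}$. The exponent was lowered to $2/5$ by Chakraborti, Kim, Lee, and Tran \cite{CKLT21}, and to $1/3$ by Jaffe \cite{Jaf25} and by Kim and Tran \cite{KT25}. Related work asks how small an initial lead can decide the outcome \cite{TV20,SS24}.

The work closest to ours is that of Goel and Sah \cite{GS26}, who settled the conjecture when $d$ is at least any fixed power of $N$. They follow the $2^t$ classes of opinion histories by means of graph enumeration and compare them with a Gaussian recursion. Their constants depend on the number of days followed, which therefore has to be bounded. Kanoria and Montanari \cite{KM11} carried out a related analysis for a bounded number of days on regular trees.

At subpolynomial degree, an initial lead of order $\sqrt N$ has to be amplified for an unbounded number of days. The lead grows only through vertices that are close to a tie. Meanwhile the dynamics is settling down: a vertex pulls its neighbors toward its own opinion, and they pull it away from a tie in return. One must show that this feedback does not use up the ties too early. Simulations of an asynchronous variant indicate that the degree needed for consensus does grow with $N$ \cite{POBK23}, so this concern may be a real one.

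\subse\ignorespaces
\subsection{Main results}

We allow some vertices to be \emph{stubborn}. Let $Z\subseteq V$ contain each vertex independently with probability $\eps\in[0,1/10]$, independently of $G$ and $x_0$. Vertices of $Z$ keep their random initial opinion forever, and the others follow \eqref{eq:rule}. The case $\eps=0$ is the original model. Put
\[
T:=\left\lceil\frac{2\log N}{\log d}\right\rceil .
\]
We say that the process \emph{reaches consensus} if there is an opinion held by every vertex of $V\setminus Z$ on every day $t\ge2T+1$.

Our first result shows that an arbitrarily small proportion of stubborn vertices brings consensus far into the subpolynomial range.

\begin{theorem}\label{thm:stubborn}
There is an absolute constant $C$ such that if $0<\eps\le1/10$ and
\[
\exp\left(C\eps^{-1}\sqrt{\log N\log\log N}\right)\le d\le N^{1/5},
\]
then consensus is reached with probability $1-o(1)$.
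\end{theorem}

For the original model, define
\[
F(G):=\frac1N\sum_{v\in V}\sum_{t=0}^{T-2}\mb P\left[x_{t+2}(v)\ne x_t(v)\mid G\right].
\]
This is the expected number of times a random vertex changes its mind by day $T$, where oscillation with period two is not counted as a change.

\begin{theorem}\label{thm:original}
Let $\eps=0$ and $d\le N^{1/5}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $d\ge N^{10/\log\log N}$, then consensus is reached with probability $1-o(1)$.
\item Fix $\delta>0$. If $d\ge\exp((\log N)^{1/2+\delta})$, then with probability $1-o(1)$ either consensus is reached or $F(G)\ge\frac{\delta}{20}\log\log N$.
\end{enumerate}
\end{theorem}

For $\eps=0$, the densities above $N^{1/5}$ are covered by \cite{GS26}. Both theorems come from one criterion. Define the \emph{persistence}
\[
\pers(G,Z):=\frac1N\sum_{v\in V}\mb P\left[x_t(v)=+1\text{ for all }0\le t\le T\mid G,Z\right].
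\]
The proportion of spins that never flip is a familiar quantity in zero-temperature spin dynamics \cite{NS99}.

\begin{theorem}[Persistence forces consensus]\label{thm:main}
There is an absolute constant $C_0$ such that the following holds for all sufficiently large $N$. If $\eps\in[0,1/10]$, $\nu\in(0,1)$, and
\begin{equation}\label{eq:range}
\exp\left(C_0\nu^{-1}\sqrt{\log N\log\log N}\right)\le d\le N^{1/5},
\end{equation}
then
\[
\mb P\left[\pers(G,Z)\ge\nu\text{ and consensus is not reached}\right]\le\frac{3}{\log N}.
\]
\end{theorem}

These results fall short of the conjecture. For the original model, the range $d\ge\exp((\log N)^{1/2+\delta})$ is obtained only up to the second alternative in Theorem~\ref{thm:original}(ii). We expect $F(G)$ to be bounded but cannot prove it. There is some evidence by analogy: in simulations of sequential zero-temperature dynamics in the Sherrington--Kirkpatrick model, the fraction of active spins initially decays at a summable rate \cite{YGMNS}. We say nothing about $d\le\exp(\sqrt{\log N})$, and unlike \cite{GS26} we do not identify the winning opinion.

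\subsection{Overview of key ideas}

As in \cite{CKLT21}, we compare two runs on the same graph whose initial opinions differ at about $\sqrt N$ vertices. We show that the set where they disagree grows by a factor $d^{1/2-o(1)}$ each day, in the sense that the exponent is at least $0.499$.

\subsubsection{Pinning}
We force a few vertices to follow prescribed opinion histories and condition on the histories of all the others. The edges from the forced vertices to vertices that were never near a tie are then exactly independent. This is a finite-graph form of the dynamic cavity method of \cite{KM11}, and it replaces the enumeration used in \cite{GS26}. It costs a factor $2^{t+1}$ per forced vertex, which is affordable while $t$ is a small multiple of $\log d$.

\subsubsection{Persistent vertices supply ties}
Consider a vertex $v$ that has always held the opinion $-1$. We want $h_t(v)=0$ while $h_s(v)\le0$ for all $s<t$. Because opinions take only two values, every difference $x_t-x_s$ has the sign of $x_t$ wherever it is nonzero. A single tilt of the neighborhood of $v$ therefore raises all the increments $h_t(v)-h_s(v)$ together, however correlated they are. Persistent neighbors then shift all the $h_s(v)$ by a common amount, and this lets us place $h_t(v)$ exactly at zero.

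The feedback from $v$ is never computed. The spectral bound for $G$ shows that it is at most of the order of the noise for most persistent vertices, which is enough. The total cost is $\exp(O(t\nu^{-2}\log\log N))$, and this is what produces the range \eqref{eq:range}.

\subsubsection{Homogeneous amplification}
The tilting argument needs the two opinions to be nearly balanced on the earlier days. To ensure this, we show that all small perturbations grow at nearly the same rate. By symmetry and concentration, $x_0$ is within distance $\sqrt N\log N$ of a coloring whose day-$t$ lead has the opposite sign. So the lead cannot be much larger than the disagreement set that we follow.

It follows that, apart from an exceptional set of small probability, two comparable initial colorings that both stay balanced are within distance $\sqrt N/\log N$. Such a family is small by a theorem of Erd\H os. A contraction argument from \cite{CKLT21} finishes the proof.

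\subsection{Organization}
Section~\ref{sec:setup} collects properties of the graph and proves the pinning lemma. Section~\ref{sec:pivotal} counts pivotal neighbors. Section~\ref{sec:ties} proves the lower bound on the number of ties. Section~\ref{sec:amplification} follows a perturbation through time, and Section~\ref{sec:proofs} deduces the three theorems.

\subsection{Notation and conventions}
Until the proof of Theorem~\ref{thm:main} is complete, we assume \eqref{eq:range} and that $N$ is large. Put
\[
L:=\log N,\qquad \eta:=10^{-3},\qquad \beta:=d^{-1/10},\qquad k:=\lceil10L\rceil .
\]
The letters $C,c$ denote positive absolute constants that do not depend on $C_0$ and may change from line to line.

From \eqref{eq:range} we get $\nu\ge1/L$, $T\le L$, and $T\nu^{-2}\log L\le3C_0^{-2}\log d$. Choosing $C_0$ large, we may therefore assume that
\begin{equation}\label{eq:budget}
\exp\left(CT\nu^{-2}\log L\right)\le d^{\eta}
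\end{equation}
for each of the finitely many constants $C$ that occur. In particular $(CL)^{T+1}\le d^\eta$. We write $\deg_D(u)$ for the number of neighbors of $u$ in $D$, and $e(D,U):=\sum_{u\in U}\deg_D(u)$.

\section{Setup}\label{sec:setup}

\subsection{Opinion histories}
For fixed $(G,Z)$, each $x_t(v)$ is an increasing and odd function of $x_0$. For $s<t$ and $a\in\{\pm1\}$, define
\begin{align*}
m_t&:=\frac1N\sum_vx_t(v), & S_{s,t}&:=\{v:x_s(v)\ne x_t(v)\},\\
P_t^a&:=\{v:x_r(v)=a\text{ for all }r\le t\}, & Q_t&:=\{v:|g_r(v)|\le2k\text{ for some }r<t\},\\
\Theta_t&:=\{v\notin Z:|g_t(v)|<1\}, & b_t&:=p|\Theta_t|.
\end{align*}
The quantity $b_t$ will be the rate of amplification on day $t$. Note that $g_t(v)$ is always half an odd integer.

A vertex $w$ is \emph{pivotal} on day $t$ for a neighbor $u\notin Z$ if $|g_t(u)-x_t(w)|<1$. Equivalently, reversing $x_t(w)$ alone would reverse $x_{t+1}(u)$. Let $\piv_t(w)$ be the number of neighbors for which $w$ is pivotal. We call day $t$ \emph{spread} if $\beta N\le|S_{s,t}|\le(1-\beta)N$ for all $s<t$.

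\subsection{The graph}
Let $A$ be the adjacency matrix of $G$.

\begin{lemma}\label{lem:graph}
There is an absolute constant $K_0$ such that, with probability at least $1-N^{-1}$:
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item every vertex has degree in $[0.9d,1.1d]$ and has at most $0.2d$ neighbors in $Z$;
\item $\|A-p\one\one^{\top}\|\le K_0\sqrt d$;
\item $e(D,U)\le10L(|D|+|U|)$ whenever $|D|\le N/d$;
\item if $|D|\le N/d^2$, then at most $3L|D|$ vertices outside $D$ have two or more neighbors in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (G1) follows from Chernoff's inequality. For (G2) we use \cite[Theorem 5.2]{LR15}, which gives $\|A-\mb EA\|\le C\sqrt d$ with probability at least $1-N^{-2}$ when $d\ge\log N$.

A binomial variable $X$ of mean $\mu$ satisfies $\mb P[X\ge y]\le e^{-y}$ for $y\ge e^2\mu$. In (G3), $e(D,U)$ is at most twice a binomial variable of mean at most $|U|$. So the inequality fails for given nonempty $D,U$ with probability at most $N^{-5(|D|+|U|)}$. In (G4), the count is binomial with mean at most $N(p|D|)^2\le|D|$, so it fails for a given nonempty $D$ with probability at most $N^{-3|D|}$. Union bounds finish the proof.
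\end{proof}

We fix $K:=10K_0$.

\subsection{Pinning}
Fix a day $t$, a set $W\subseteq V$, and an array $\sigma\in\{\pm1\}^{W\times\{0,\dots,t\}}$. In the \emph{pinned process}, the vertices of $W$ follow $\sigma$ and the other vertices behave as before. We write $\mb P^\sigma$ for its law and use the same notation $x_s,h_s,g_s,Q_s$ for it. A vertex $u\notin W$ is \emph{slack} if
\[
\Bigl|g_s(u)-\sum_{w\in W,\ w\sim u}x_s(w)\Bigr|>|W|\qquad\text{for all }s<t.
\]
The set of slack vertices is determined by $x_0,\dots,x_t$ and $G-W$. If $|W|\le k$, then every vertex outside $W\cup Q_t$ is slack.

\begin{lemma}[Pinning]\label{lem:pin}
With this notation, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every event $E$ determined by $G,Z,x_0,\dots,x_t$, we have $\mb P[E\text{ and }W\text{ follows }\sigma]\le\mb P^\sigma[E]$.
\item Under $\mb P^\sigma$, condition on $Z$, $G-W$, and $x_0,\dots,x_t$. Then the pairs joining $W$ to slack vertices are edges independently with probability $p$, and independently of the other pairs meeting $W$.
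\item Let $W=\{v\}$. Under $\mb P$, condition on $Z\setminus\{v\}$, $G-v$, and $x_0,\dots,x_t$, and let $\sigma$ be the history of $v$. The joint law of the stubbornness of $v$ and the edges at $v$ is the corresponding conditional law under $\mb P^\sigma$, further conditioned on $\sigma$ obeying the update rule of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $W$ follows $\sigma$ in the true process, then the two processes agree through day $t$, by induction on the day. This gives (i).

Now fix $Z$, $G-W$, the initial opinions outside $W$, and a possible history of the pinned process. This history occurs exactly when every $u\notin W$ obeys its update rule in it. The condition at $u$ involves only the pairs joining $u$ to $W$. If $u$ is slack, it does not involve them either, because those pairs cannot change the sign of $g_s(u)$ for any $s<t$. This gives (ii).

In the true process the only additional conditions are those at $v$ itself, which gives (iii).
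\end{proof}

We also use two standard estimates, valid for $p\le1/2$. First, a signed sum of $n$ independent $\operatorname{Ber}(p)$ variables takes any one value with probability at most $C/\sqrt{np}$. Second, by Stirling's formula,
\begin{equation}\label{eq:local}
\mb P[\Bin(n,p)=y]\ge\frac{c}{\sqrt{np}}\exp\left(-\frac{2(y-np)^2}{np}\right)\qquad\text{for integers $y$ with }|y-np|\le np/2 .
\end{equation}

\section{Pivotal neighbors}\label{sec:pivotal}

This section shows that no vertex has unusually many neighbors near a tie, and that $\piv_t(w)$ is comparable to $b_t$ for every $w$.

\begin{proposition}\label{prop:upper}
With probability at least $1-2N^{-1}$, properties \textup{(G1)--(G4)} hold, and so do the following for all $t\le T$ and $w\in V$.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item For each integer $j\ge1$, at most $jd^{1/2+\eta}$ neighbors $u$ of $w$ have $|g_t(u)|\le j$. Moreover, $|Q_t|\le Nd^{-2/5}$ and $b_t\le2d^{1/2+\eta}$.
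\item If $t$ is spread, then at most $d^{1/4}$ neighbors $u\in Q_t$ of $w$ have $|g_t(u)|\le2k$.
\item If $t$ is spread, then $\frac12b_t-d^{3/10}\le\piv_t(w)\le2b_t+d^{3/10}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a moment bound.} Fix $t$ and $w$. Let $X$ count the neighbors of $w$ with a given property, and let $\mc B$ be an event. Suppose that for all distinct $u_1,\dots,u_k\ne w$ and every pinning $\sigma$ of these vertices,
\begin{equation}\label{eq:moment}
\mb P^\sigma[\mc B,\text{ and every }u_i\text{ is adjacent to }w\text{ and has the property}]\le(pq)^k .
\end{equation}
There are $2^{(t+1)k}$ pinnings. By Lemma~\ref{lem:pin}(i), $\mb E[\one_{\mc B}X(X-1)\cdots(X-k+1)]\le(2^{T+1}dq)^k$. Hence
\begin{equation}\label{eq:tail}
\mb P[\mc B,\ X>M]\le e^{-k}\le N^{-10}\qquad\text{whenever }M\ge\max\{2k,\ 2^{T+4}dq\}.
\end{equation}

\emph{Step 2: proof of \textup{(A1)}.} Take the property $|g_t(u)|\le j$ and the event $\mc B=\{|Q_t|\le Nd^{-2/5}\}$. In the pinned process, the edges $u_iw$ are all present with probability $p^k$. Condition on them and on the data in Lemma~\ref{lem:pin}(ii). The event $\mc B$ implies that there are at least $N/2$ slack vertices other than $w$, and this consequence is determined by the conditioning.

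Condition also on all remaining pairs except those joining the $u_i$ to these slack vertices. The values $g_t(u_i)$ are now independent. Each is a constant plus a signed sum of at least $N/2$ independent $\operatorname{Ber}(p)$ variables. So \eqref{eq:moment} holds with $q=Cj/\sqrt d$, and by \eqref{eq:budget} we may take $M=jd^{1/2+\eta}$ in \eqref{eq:tail}. Only $j\le\sqrt d$ needs to be considered, by (G1).

If (G1) holds and the first assertion of (A1) holds on all days before $t$, then double counting gives
\[
0.9d\,|Q_t|\le N\cdot T\cdot2kd^{1/2+\eta},
\]
so $\mc B$ holds. A union bound over the first day of failure, $w$, and $j$ proves the first two assertions. The same double count gives $0.9d|\Theta_t|\le Nd^{1/2+\eta}$, which is the third.

\emph{Step 3: proof of \textup{(A2)}.} Fix $s<t$. Take the property that $|g_s(u)|\le2k$ and $|g_t(u)|\le2k$. Let $\mc B$ be the event that $t$ is spread and $|Q_t|\le Nd^{-2/5}$. On $\mc B$, each of $S_{s,t}$ and its complement contains at least $\beta N/2$ slack vertices other than $w$.

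Condition as in Step 2. The difference $g_t(u_i)-g_s(u_i)$ depends only on the edges from $u_i$ to slack vertices in $S_{s,t}$. The sum $g_t(u_i)+g_s(u_i)$ depends only on the edges to slack vertices outside $S_{s,t}$. These variables are independent, and each lies in $[-4k,4k]$ with probability at most $Ck/\sqrt{\beta d}$. So \eqref{eq:moment} holds with $q=Ck^2/(\beta d)$, and we may take $M=d^{1/5}$. Summing over $s$ gives (A2), since $Td^{1/5}\le d^{1/4}$.

\emph{Step 4: proof of \textup{(A3)}.} Take $W=\{w\}$, and let $R$ be the set of slack vertices $u\notin Z$ with $|g_t(u)-\one_{u\sim w}x_t(w)|<1$. This set is determined by the data in Lemma~\ref{lem:pin}(ii). So under every pinning, $\deg_R(w)$ is conditionally $\Bin(|R|,p)$. By Chernoff's inequality and Lemma~\ref{lem:pin}(i),
\[
\tfrac12p|R|-d^{1/4}\le\deg_R(w)\le2p|R|+d^{1/4}
\]
except with probability $2^{T+2}\exp(-cd^{1/4})\le N^{-10}$.

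The neighbors of $w$ in $R$ are exactly the slack neighbors for which $w$ is pivotal. So (A2) gives $0\le\piv_t(w)-\deg_R(w)\le d^{1/4}$. The sets $R$ and $\Theta_t$ can differ only at $w$, at its neighbors, and on $\Theta_t\cap Q_t$. By (A2) and (G1), $|\Theta_t\cap Q_t|\le Nd^{1/4}/(0.9d)$. Since $p(1.1d+1)\le1$, we conclude that $\bigl|p|R|-b_t\bigr|\le2d^{1/4}$, and (A3) follows.
\end{proof}

\section{Persistent vertices near a tie}\label{sec:ties}

Let $\mc E_t$ be the following event, which is determined by $x_0,\dots,x_t$:
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item $|m_s|\le d^{-3/5}$ for all $s<t$, and $|m_t|\le K/\sqrt d$;
\item $|S_{s,t}|\ge\beta N$ for all $s<t$;
\item $|P_t^+|\ge\nu N/3$ and $|P_t^-|\ge\nu N/3$.
\end{enumerate}
On $\mc E_t$, day $t$ is spread, because $S_{s,t}$ is disjoint from $P_t^+$. The weaker bound allowed for $m_t$ in (E1) is needed on the last day of the amplification.

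\begin{proposition}\label{prop:lower}
With probability $1-O(L^{-4})$, the following hold for every $t\le T$ at which $\mc E_t$ holds.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item $b_t\ge d^{1/2-\eta}$.
\item $|S_{s,t+1}|\ge\beta N$ for all $s\le t$.
\item At least $Nd^{-1/5-2\eta}$ vertices $v\notin Z$ satisfy $-\frac12d^{3/10}\le h_t(v)\le-1$.
\end{enumerate}
\end{proposition}

The proposition follows from a single estimate.

\begin{lemma}\label{lem:ties}
Fix $t\le T$, a sign $a$, and a nonempty set $J$ of integers in $[-\sqrt{\beta d},\sqrt{\beta d}]$. With probability $1-O(L^{-5})$, if $\mc E_t$ holds and $am_t\le0$, then
\[
\bigl|\{v\in P_t^a\setminus Z:h_t(v)\in J\}\bigr|\ge N|J|d^{-1/2-\eta}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
One of the two signs $a$ satisfies $am_t\le0$. For (B1), take $J=\{0\}$. For (B2), take the integers $j$ with $1\le-aj\le\sqrt{\beta d}$. This produces at least $\frac12N\sqrt\beta\,d^{-\eta}\ge\beta N$ vertices that change opinion for the first time on day $t+1$. For (B3), take the integers in $[-\frac12d^{3/10},-1]$. A union bound over the $O(T)$ choices completes the proof.
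\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ties}]
By symmetry we may take $a=-1$, so that $m_t\ge0$. Let $H\subseteq V$ be a uniformly random subset, independent of everything else. Let $\mc E'$ be the event that $\mc E_t$ holds, $m_t\ge0$, at least a third of $P_t^-$ lies in $H$, and at least a third of $P_t^-$ and of each $S_{s,t}$ lies outside $H$. By Chernoff's inequality, the conditions on $H$ cost probability at most $N^{-1}$.

For $v\in H$ define
\[
I_v:=\one\{v\in P_t^-\setminus Z\text{ and }h_t(v)\in J\},\qquad X:=\sum_{v\in H}I_v,\qquad M:=\left\lceil N|J|d^{-1/2-\eta}\right\rceil .
\]
It suffices to show that $\mb P[\mc E',\ X\le M]=O(L^{-5})$.

\emph{Step 1: resampling one vertex.} For $v\in H$, let $U_v$ be the set of vertices outside $H$ that are slack for $W=\{v\}$. Let $\mc F_v$ be generated by $H$, the opinions $x_0,\dots,x_t$, the set $Z\setminus\{v\}$, and the status of all pairs other than those joining $v$ to $U_v$. Put $q_v:=\mb E[I_v\mid\mc F_v]$.

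Given $\mc F_v$, let $\msf P$ be the product law under which $v$ is stubborn with probability $\eps$ and the edge indicators $\xi_u$ for $u\in U_v$ are $\operatorname{Ber}(p)$. Suppose $v\in P_t^-$. By Lemma~\ref{lem:pin}(ii) and (iii), the true conditional law is $\msf P$ conditioned on the event that $v\in Z$ or $h_s(v)\le0$ for all $s<t$. Therefore
\begin{equation}\label{eq:qv}
q_v\ge\tfrac9{10}\,\msf P\left[h_s(v)\le0\text{ for all }s<t,\text{ and }h_t(v)\in J\right].
\end{equation}

For $s<t$, put
\[
Y_s:=h_t(v)-h_s(v),\qquad n_s:=p|S_{s,t}|,\qquad e_s:=d(m_t-m_s),
\]
and put $Y_t:=h_t(v)$, $n_t:=d$, $e_t:=dm_t$. On $\mc E'$ we have $n_s\ge\beta d$ for all $s\le t$. Let $\mu_s$ be the mean of $Y_s$ under $\msf P$. It includes the contribution of the neighbors that are not resampled, and so it contains the feedback from $v$.

\emph{Step 2: the feedback is usually small.} Put $\lambda:=\sqrt{200\log L}$. Call $v\in P_t^-\cap H$ \emph{centered} if $|Y_s-\mu_s|\le\lambda\sqrt{n_s}$ for all $s\le t$.

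When $v$ is pinned to $-1$, the conditional law of the $\xi_u$ is exactly that under $\msf P$. Each $Y_s$ is then a constant plus a sum of independent terms bounded by $2$, with total variance at most $4n_s$. By Bernstein's inequality and Lemma~\ref{lem:pin}(i), the probability that $\mc E'$ holds and $v$ is a non-centered vertex of $P_t^-\cap H$ is at most $L^{-12}$.

Let $\mc G$ be the event that the conclusions of Proposition~\ref{prop:upper} hold and that at most $NL^{-5}$ vertices of $P_t^-\cap H$ are not centered. By Markov's inequality,
\begin{equation}\label{eq:bad}
\mb P[\mc E'\setminus\mc G]=O(L^{-5}).
\end{equation}
Throughout Steps 2--4 we work at a point of $\mc E'\cap\mc G$.

Set $\alpha_s(v):=|Y_s-e_s|/\sqrt{n_s}$. Applying (G2) to the vectors $x_t-x_s$ and $x_t$ gives $\sum_v\alpha_s(v)^2\le4K_0^2N$ for each $s\le t$. So all but $\nu N/100$ vertices satisfy
\begin{equation}\label{eq:alpha}
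\sum_{s\le t}\alpha_s(v)^2\le CT/\nu .
\end{equation}
Since $|P_t^-\cap H|\ge\nu N/9$, at least $\nu N/10$ vertices of $P_t^-\cap H$ are centered and satisfy \eqref{eq:alpha}. Fix such a vertex $v$, and treat the $\alpha_s=\alpha_s(v)$ as fixed numbers. By (E1) and $m_t\ge0$, we have $e_s\ge-d^{2/5}\ge-\sqrt{n_s}$ for $s<t$. Hence
\begin{equation}\label{eq:mu}
\mu_s\ge-(\alpha_s+\lambda+1)\sqrt{n_s}\quad(s<t),\qquad|\mu_t|\le(\alpha_t+\lambda+K)\sqrt d .
\end{equation}

\emph{Step 3: one tilt raises every increment.} Since $|Q_t|\le Nd^{-2/5}$, the set $U_v$ contains at least a quarter of each $S_{s,t}$. Likewise $R:=U_v\cap P_t^-$ has at least $\nu N/10$ elements. For $s<t$ and $u\in U_v$, put
\[
c_s:=2(\alpha_s+2\lambda+2),\qquad z(u):=\max\left\{c_s/\sqrt{n_s}:s<t,\ u\in S_{s,t}\right\},
\]
where an empty maximum is $0$. Then $0\le z\le1/2$, and $z$ vanishes on $R$. With $\Lambda:=T\nu^{-1}\log L$, the bound \eqref{eq:alpha} gives
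\[
\Gamma:=p\sum_{u\in U_v}z(u)^2\le\sum_{s<t}c_s^2\le C\Lambda .
\]

Let $\msf Q$ be the law under which the $\xi_u$ are independent with means $p(1+z(u)x_t(u))$. On $S_{s,t}$ we have $x_t-x_s=2x_t$. Passing from $\msf P$ to $\msf Q$ therefore raises the mean of $Y_s$ by
\[
2p\sum_{u\in U_v\cap S_{s,t}}z(u)\ge\tfrac12c_s\sqrt{n_s}\qquad(s<t).
\]
By \eqref{eq:mu}, the new mean is at least $(\lambda+1)\sqrt{n_s}$. The new variance is at most $6n_s$. By Bernstein's inequality, with $\msf Q$-probability at least $0.9$,
\begin{equation}\label{eq:incr}
Y_s\ge\sqrt{\beta d}\qquad\text{for all }s<t .
\end{equation}

Write $Y_t=Y^\circ-B$, where $B:=\sum_{u\in R}\xi_u$. The variables $Y^\circ$ and $Y_s$ for $s<t$ depend only on the $\xi_u$ with $u\notin R$. Under $\msf P$, the mean of $Y^\circ$ is $\mu_t+p|R|$. The tilt moves it by at most $p\sum_uz(u)\le\sqrt{d\Gamma}$. By \eqref{eq:mu} and Chebyshev's inequality, with $\msf Q$-probability at least $0.9$,
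\begin{equation}\label{eq:level}
\bigl|Y^\circ-p|R|\bigr|\le C\sqrt{d\Lambda}.
\end{equation}

Let $\mc A$ be the event that \eqref{eq:incr} and \eqref{eq:level} hold, so that $\msf Q[\mc A]\ge1/2$. The relative entropy of $\msf Q$ with respect to $\msf P$ satisfies
\[
D(\msf Q\|\msf P)\le\sum_u\frac{(pz(u))^2}{p(1-p)}\le2\Gamma .
\]
The entropy inequality $\msf Q[\mc A]\log(1/\msf P[\mc A])\le D(\msf Q\|\msf P)+\log2$ now gives $\msf P[\mc A]\ge e^{-C\Lambda}$.

\emph{Step 4: persistent neighbors set the level.} Under $\msf P$, the variable $B\sim\Bin(|R|,p)$ is independent of the $\xi_u$ with $u\notin R$, and $\nu d/10\le p|R|\le d$. Fix values of those $\xi_u$ for which $\mc A$ holds, and let $j\in J$. By \eqref{eq:level} and \eqref{eq:local}, the probability that $B=Y^\circ-j$ is at least $d^{-1/2}e^{-C\Lambda/\nu}$. In that case $h_t(v)=j$, and \eqref{eq:incr} gives $h_s(v)=j-Y_s\le0$ for all $s<t$.

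By \eqref{eq:qv}, $q_v\ge|J|d^{-1/2}e^{-C\Lambda/\nu}$. We sum over the at least $\nu N/10$ choices of $v$ and use \eqref{eq:budget} to obtain
\begin{equation}\label{eq:sumq}
\sum_{v\in H}q_v\ge8M\qquad\text{on }\mc E'\cap\mc G .
\end{equation}

\emph{Step 5: a switching argument.} The pairs hidden from $\mc F_v$ join $v$ to vertices outside $H$. Hence $X-I_v$ is $\mc F_v$-measurable, and so is $\mc E'$. For every integer $i\ge0$,
\[
\mb E\Bigl[\one_{\mc E'}\sum_{v\in H}\one\{X-I_v=i\}\,q_v\Bigr]
=\mb E\Bigl[\one_{\mc E'}\sum_{v\in H}\one\{X-I_v=i\}\,I_v\Bigr]
=(i+1)\,\mb P[\mc E',\ X=i+1].
\]
On $\mc E'\cap\mc G\cap\{X=i\}$, the sum on the left is at least $8M-i$, by \eqref{eq:sumq}. So for $i<2M$,
\[
\mb P[\mc E'\cap\mc G,\ X=i]\le\tfrac13\,\mb P[\mc E',\ X=i+1].
\]
Put $r_i:=\mb P[\mc E',\ X\le i]$. Summing the last inequality gives $r_i\le\mb P[\mc E'\setminus\mc G]+r_{i+1}/3$ for $i<2M$. Iterating from $i=M$ and using \eqref{eq:bad},
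\[
r_M\le\tfrac32\,\mb P[\mc E'\setminus\mc G]+3^{-M}=O(L^{-5}).\qedhere
\]
\end{proof}

\section{Amplification}\label{sec:amplification}

For fixed $(G,Z)$, call an initial coloring \emph{undecided} if $|m_t|<K/\sqrt d$ for all $t\le T$. The aim of this section is to show that undecided colorings are rare when the persistence is at least $\nu$.

\subsection{Growth of a perturbation}
Let $(y_t)$ be the process on the same $(G,Z)$ started from another coloring $y_0$, and put $D_t:=\{v:x_t(v)\ne y_t(v)\}$. The symbols $g_t,b_t,\piv_t$ continue to refer to the process $(x_t)$. The next lemma assumes nothing about the typicality of $y_0$.

\begin{lemma}\label{lem:growth}
Suppose that the conclusions of Proposition~\ref{prop:upper} hold, that day $t\le T$ is spread, and that $b_t\ge d^{1/2-\eta}$. Then for every $y_0$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|D_{t+1}|\le d^{3\eta}b_t|D_t|$;
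\item if $|D_t|\le N/d^2$, then $|D_{t+1}|\le3b_t|D_t|$;
\item if $y_0\ge x_0$, then $|D_{t+1}|\ge\dfrac{b_t}{80L}\min\{|D_t|,N/d\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex $u\in D_{t+1}\setminus D_t$ is not stubborn, and it satisfies $|g_t(u)|\le2\deg_{D_t}(u)$. Splitting the values of $|g_t|$ dyadically and using (A1), we get
\[
|D_{t+1}\setminus D_t|\le\sum_{w\in D_t}\sum_{u\sim w}\frac2{|g_t(u)|}\le CLd^{1/2+\eta}|D_t| .
\]
This gives (i).

If such a vertex $u$ has exactly one neighbor $w\in D_t$, then $w$ is pivotal for $u$. By (A3) and (G4),
\[
|D_{t+1}|\le\left(1+2b_t+d^{3/10}+3L\right)|D_t|
\]
when $|D_t|\le N/d^2$. This gives (ii).

For (iii), monotonicity gives $y_t\ge x_t$, so every $w\in D_t$ has $x_t(w)=-1$. If $w$ is pivotal for $u$, then $-2<g_t(u)<0$. The corresponding quantity for $y_t$ is larger by at least $2$, so $u\in D_{t+1}$. Choose $D'\subseteq D_t$ of size $\min\{|D_t|,\lfloor N/d\rfloor\}$. By (A3) and (G3),
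\[
\tfrac13b_t|D'|\le e(D',D_{t+1})\le10L\left(|D'|+|D_{t+1}|\right),
\]
and (iii) follows.
\end{proof}

\subsection{Undecided colorings}
Suppose that $\pers(G,Z)\ge\nu$. Consider the following sets of initial colorings:
\begin{equation}\label{eq:sets}
\{m_t\ge0\},\quad\{m_t\le0\}\quad(t\le T),\qquad\{|P_T^+|\ge\nu N/2\},\quad\{|P_T^-|\ge\nu N/2\}.
\end{equation}
By oddness, the first two kinds have uniform measure at least $1/2$. Since $\mb E[|P_T^\pm|\mid G,Z]\ge\nu N$, the last two have measure at least $\nu/2$.

For any $\mc S\subseteq\{\pm1\}^V$, Hamming distance satisfies $\mb P[x_0\in\mc S]\,\mb P[\operatorname{dist}(x_0,\mc S)\ge r]\le e^{-r^2/(2N)}$; see \cite{McD98}. So with conditional probability at least $1-N^{-1}$, the coloring $x_0$ is within distance $L\sqrt N$ of every set in \eqref{eq:sets}.

Call $(G,Z,x_0)$ \emph{typical} if $\pers(G,Z)\ge\nu$, the coloring $x_0$ has this property, and the conclusions of Propositions~\ref{prop:upper} and~\ref{prop:lower} hold. Then
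\begin{equation}\label{eq:typical}
\mb P\left[\pers(G,Z)\ge\nu\text{ and }(G,Z,x_0)\text{ is not typical}\right]=O(L^{-4}).
\end{equation}

\begin{proposition}\label{prop:steep}
Suppose that $(G,Z,x_0)$ is typical and $x_0$ is undecided. If $y_0\ge x_0$ differs from $x_0$ in at least $\sqrt N/L$ places, then $y_0$ is not undecided.
\end{proposition}

\begin{proof}
Put $a_t:=N^{-1/2}b_0\cdots b_{t-1}$. Let $t_*$ be the first day $t\le T$ with $a_t\ge d^{-0.65}$, and set $t_*:=T$ if there is no such day.

\emph{Step 1: $\mc E_t$ holds for every $t\le t_*$.} We use induction on $t$. Suppose that $\mc E_s$ holds for all $s<t$. By (B1), Lemma~\ref{lem:growth} applies on each of these days. We claim that every perturbation with $|D_0|\le L\sqrt N$ satisfies
\begin{equation}\label{eq:lipschitz}
|D_s|\le d^{10\eta}a_sN\qquad\text{for all }s\le t .
\end{equation}
As long as $a_s\le d^{-2.1}$, part (ii) of the lemma propagates the bound $|D_s|\le L3^sa_sN$, whose right side is then at most $N/d^2$. The sequence $a_s$ grows by a factor of at least $d^{0.499}$ each day. So at most three days $s<t$ have $d^{-2.1}<a_s<d^{-0.65}$, and on these we use part (i). This proves \eqref{eq:lipschitz}, since $L3^T\le d^\eta$.

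For $s<t$, typicality provides a coloring within distance $L\sqrt N$ of $x_0$ whose value of $m_s$ is zero or has the opposite sign. By \eqref{eq:lipschitz}, $|m_s|\le2d^{10\eta}a_s\le d^{-3/5}$. Since $x_0$ is undecided, (E1) holds. Property (E2) is vacuous for $t=0$, and otherwise it is (B2) on day $t-1$.

The bound on $b_s$ in (A1) gives $a_s\le d^{-0.14}$ for all $s\le t$. Comparing $x_0$ with a nearby coloring for which $|P_T^+|\ge\nu N/2$, we obtain
\[
|P_t^+|\ge\frac{\nu N}2-\sum_{s\le t}|D_s|\ge\frac{\nu N}2-(T+1)d^{-0.13}N\ge\frac{\nu N}3 .
\]
The same holds for $P_t^-$. This proves (E3) and completes the induction.

In particular $a_t\ge N^{-1/2}d^{0.499t}$ for $t\le t_*$. The right side exceeds $1$ at $t=T-1$. Therefore $t_*\le T-1$ and $a_{t_*}\ge d^{-0.65}$.

\emph{Step 2: the perturbation grows.} Now let $D_t$ refer to the coloring $y_0$ in the statement. Lemma~\ref{lem:growth}(iii) and induction give
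\[
|D_t|\ge N\min\left\{(80L)^{-t-1}a_t,\ d^{-0.7}\right\}\qquad(t\le t_*).
\]
Indeed, if $|D_t|\ge N/d$, then $|D_{t+1}|\ge Nd^{-1/2-\eta}/(80L)\ge Nd^{-0.7}$. Otherwise the minimum on day $t$ is attained by its first term, and we multiply that term by $b_t/(80L)$. By \eqref{eq:budget}, the set $D:=D_{t_*}$ has at least $Nd^{-0.7}$ elements.

\emph{Step 3: the last day.} Applying (G2) to the indicator of $D$, we see that all but
\[
\frac{K_0^2d|D|}{(p|D|/2)^2}\le4K_0^2Nd^{-3/10}
\]
vertices have at least $p|D|/2\ge\frac12d^{3/10}$ neighbors in $D$. Suppose that $v\notin Z$ has this many neighbors in $D$ and that $-\frac12d^{3/10}\le h_{t_*}(v)\le-1$. Then $x_{t_*+1}(v)=-1$ and $y_{t_*+1}(v)=+1$. By (B3),
\[
|D_{t_*+1}|\ge Nd^{-1/5-2\eta}-4K_0^2Nd^{-3/10}\ge Nd^{-1/4}.
\]
The average of $y_{t_*+1}$ is therefore at least $2d^{-1/4}-K/\sqrt d>K/\sqrt d$. As $t_*+1\le T$, the coloring $y_0$ is not undecided.
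\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Contraction}
The following argument is that of \cite{CKLT21}, adapted to allow stubborn vertices.

\begin{lemma}\label{lem:contract}
If \textup{(G1)} and \textup{(G2)} hold and $x_0$ is not undecided, then consensus is reached.
\end{lemma}

\begin{proof}
By symmetry, assume that $m_t\ge K/\sqrt d$ for some $t\le T$. Let $M_s$ be the set of vertices outside $Z$ with opinion $-1$ on day $s$. By (G2), $\sum_v(h_t(v)-dm_t)^2\le K_0^2dN$. So at most $K_0^2N/K^2=N/100$ vertices have $h_t(v)\le0$, and $|M_{t+1}|\le N/100$.

Suppose that $|M_s|\le N/100$. By (G1), each $u\in M_{s+1}$ has at least $0.45d$ neighbors with opinion $-1$ on day $s$, and at least $0.25d$ of them lie in $M_s$. Hence $\deg_{M_s}(u)-p|M_s|\ge0.24d$. Applying (G2) to the indicator of $M_s$ gives
\[
|M_{s+1}|\le\frac{K_0^2d|M_s|}{(0.24d)^2}\le d^{-1/2}|M_s| .
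\]
Since $d^{T/2}\ge N$, the set $M_s$ is empty for all $s\ge t+1+T$.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $(G,Z)$, and let $\mc U$ be the family of undecided colorings $x_0$ for which $(G,Z,x_0)$ is typical. By Proposition~\ref{prop:steep}, every chain in $\mc U$ has at most $\sqrt N/L+1$ elements.

By a theorem of Erd\H os \cite{Erd45}, a subset of $\{\pm1\}^N$ whose chains have at most $r$ elements has size at most $r\binom N{\lfloor N/2\rfloor}\le r2^N/\sqrt N$. Therefore $\mb P[x_0\in\mc U\mid G,Z]\le2/L$.

If $(G,Z,x_0)$ is typical and $x_0\notin\mc U$, then consensus is reached by Lemma~\ref{lem:contract}. Together with \eqref{eq:typical}, this bounds the probability in the theorem by $2/L+O(L^{-4})\le3/L$.
\end{proof}

\subsection{Lower bounds on the persistence}

\begin{proof}[Proof of Theorem~\ref{thm:stubborn}]
The hypothesis forces $\eps\ge1/\log N$, so $|Z|\ge2\eps N/3$ with probability $1-o(1)$. In that case $\pers(G,Z)\ge|Z|/(2N)\ge\eps/3$. Apply Theorem~\ref{thm:main} with $\nu=\eps/3$, taking $C=3C_0$.
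\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:original}]
Fix $G$. Each event $\{x_t(v)=+1\}$ is increasing in $x_0$ and has probability $1/2$. By Harris's inequality \cite{Har60}, increasing events are positively correlated.

For (i), this gives $\pers(G,\emptyset)\ge2^{-T-1}$. When $d\ge N^{10/\log L}$, we have $T\le\frac15\log L+1$ and so $2^{T+1}\le4L^{0.14}$. Thus \eqref{eq:range} holds with $\nu=2^{-T-1}$ for large $N$, and Theorem~\ref{thm:main} applies.

For (ii), fix $v$. Put $f_t:=\mb P[x_{t+2}(v)\ne x_t(v)\mid G]$ and $F_v:=\sum_{t=0}^{T-2}f_t$. Cut the even days up to $T$ greedily into consecutive blocks, so that the values $f_t$ for the steps inside each block sum to at most $1/4$. Do the same for the odd days. Each cut uses up more than $1/4$ of $F_v$, so there are at most $2+4F_v$ blocks in all.

The event that $v$ holds $+1$ throughout a given block is increasing, and it has probability at least $1/2-1/4$. By the inequalities of Harris and Jensen,
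\[
\pers(G,\emptyset)\ge\frac1N\sum_v4^{-2-4F_v}\ge4^{-2-4F(G)} .
\]
If $F(G)<\frac\delta{20}\log L$, then this is at least $\nu:=L^{-\delta/2}$ for large $N$. Condition \eqref{eq:range} holds for this $\nu$ when $d\ge\exp(L^{1/2+\delta})$, and Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCOTT16} I. Benjamini, S.-O. Chan, R. O'Donnell, O. Tamuz, and L.-Y. Tan, \emph{Convergence, unanimity and disagreement in majority dynamics on unimodular graphs and random graphs}, Stochastic Process. Appl. 126 (2016), 2719--2733.

\bibitem{CKLT21} D. Chakraborti, J. H. Kim, J. Lee, and T. Tran, \emph{Majority dynamics on sparse random graphs}, arXiv:2105.12709.

\bibitem{Erd45} P. Erd\H os, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. 51 (1945), 898--902.

\bibitem{FKM20} N. Fountoulakis, M. Kang, and T. Makai, \emph{Resolution of a conjecture on majority dynamics: rapid stabilization in dense random graphs}, Random Structures Algorithms 57 (2020), 1134--1156.

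\bibitem{GS26} G. Goel and A. Sah, \emph{Majority dynamics on sparse random graphs}, arXiv:2609.14957.

\bibitem{Har60} T. E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. 56 (1960), 13--20.

\bibitem{Jaf25} S. Jaffe, \emph{A new bound in majority dynamics on random graphs}, preprint, 2025.

\bibitem{KM11} Y. Kanoria and A. Montanari, \emph{Majority dynamics on trees and the dynamic cavity method}, Ann. Appl. Probab. 21 (2011), 1694--1748.

\bibitem{KT25} J. H. Kim and B. Tran, \emph{A new density limit for unanimity in majority dynamics on random graphs}, preprint, 2025.

\bibitem{LR15} J. Lei and A. Rinaldo, \emph{Consistency of spectral clustering in stochastic block models}, Ann. Statist. 43 (2015), 215--237.

\bibitem{McD98} C. McDiarmid, \emph{Concentration}, in Probabilistic Methods for Algorithmic Discrete Mathematics, Springer, 1998, 195--248.

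\bibitem{MT17} E. Mossel and O. Tamuz, \emph{Opinion exchange dynamics}, Probab. Surv. 14 (2017), 155--204.

\bibitem{NS99} C. M. Newman and D. L. Stein, \emph{Blocking and persistence in the zero-temperature dynamics of homogeneous and disordered Ising models}, arXiv:cond-mat/9904208.

\bibitem{POBK23} A. Pournaki, E. Olbrich, S. Banisch, and K. Klemm, \emph{Order-disorder transition in the zero-temperature Ising model on random graphs}, Phys. Rev. E 107 (2023), 054112.

\bibitem{SS24} A. Sah and M. Sawhney, \emph{Majority dynamics: the power of one}, Israel J. Math. (2024).

\bibitem{TV20} L. Tran and V. Vu, \emph{Reaching a consensus on random networks: the power of few}, arXiv:1911.10279.

\bibitem{YGMNS} J. Ye, R. Gheissari, J. Machta, C. M. Newman, and D. L. Stein, \emph{Long-time predictability in disordered spin systems following a deep quench}, arXiv:1601.00105.

\end{thebibliography}

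\end{document}
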